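\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\kappa}{\varkappa}
\newcommand{\e}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\mz}{\mathfrak z}
\newcommand{\me}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\bar p}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\par$\mathbf{#1^0.}\;$}

\begin{document}

\title[The exact price for adaptation]
{Adaptive estimation of the $\bL_p$-norm of a probability density. The exact price for integer $p$.}
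\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{62G05, 62G20}
\keywords{estimation of functionals, anisotropic Nikolskii class, minimax adaptive estimation, price for adaptation}

\begin{abstract}
We study the estimation of the $\bL_p$-norm, $p\geq2$ an integer, of a density on $\bR^d$ that lies in an anisotropic Nikolskii ball and in a ball of $\bL_q$, all parameters being unknown. Outside three hypersurfaces of the parameter space we find the exact order of the price for adaptation, by constructing a single estimator and proving matching lower bounds. The price is an explicit power of $\ln(n)$. It disappears on large parts of the nonparametric regime: for $p=2$ on certain classes of unbounded densities, and for $p\geq3$ also on H\"older classes. This answers the three questions left open in the paper of Cleanthous, Georgiadis and Lepski on lower bounds, the third one for integer $p$.
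\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random vectors in $\bR^d$ with common density $f$. Fix an integer $p\geq2$ and put $\pp=p/(p-1)$. We wish to estimate $\|f\|_p$. For an estimator $\widetilde N_n$ and a set $\cF$ of densities write
$$
\cR_n[\widetilde N_n,f]=\big(\bE_f[\widetilde N_n-\|f\|_p]^2\big)^{1/2},\qquad
\cR_n[\widetilde N_n,\cF]=\sup_{f\in\cF}\cR_n[\widetilde N_n,f],
$$
and let $\cR_n[\cF]$ be the infimum of the latter quantity over all estimators.

\subsection{Minimax theory}
Let $\Delta^k_{u,j}$ be the $k$-th difference with step $u$ in the $j$-th variable.

\begin{definition}
Let $\theta=(\vec\beta,\vec r,q)$ with $\vec\beta\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$ and $p\vee\max_jr_j\leq q\leq\infty$. Let $\vartheta=(\theta,\vec L,Q)$ with $\vec L\in(0,\infty)^d$, $Q>0$, and fix integers $k_j>\beta_j$. The class $\cF_\vartheta$ consists of the probability densities $f$ such that
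$$
\|f\|_q\leq Q,\quad \|f\|_{r_j}\leq L_j,\quad \|\Delta^{k_j}_{u,j}f\|_{r_j}\leq L_j|u|^{\beta_j},\qquad u\in\bR,\; j=1,\ldots,d.
$$
\end{definition}

We assume $L_j\geq1$ whenever $r_j=1$, since the class is empty otherwise. Set
$$
\frac1\beta=\sum_{j=1}^d\frac1{\beta_j},\qquad \frac1r=\sum_{j=1}^d\frac{\beta}{\beta_jr_j},\qquad \tau(s)=1-\frac1\beta\Big(\frac1r-\frac1s\Big).
$$
Note that $\tau(p)-1$ has the sign of $r-p$. The parameters fall into three zones, each with its own effective smoothness $\kappa$ and exponent $z=\kappa/(\kappa+1/\pp)$:
$$
\begin{array}{lll}
\Theta_1=\{\tau(p)>1\}:&\kappa=\beta\frac{1-1/p}{1-1/r},& z=\frac1{\tau(1)};\\[2mm]
\Theta_2=\{\tau(p)\leq1,\ \tau(q)<0\}:&\kappa=\beta\frac{1/p-1/q}{1/r-1/q},& z=\frac{1/p-1/q}{1-1/q-\tau(q)/\pp};\\[2mm]
\Theta_3=\{\tau(p)\leq1,\ \tau(q)\geq0\}:&\kappa=\beta\tau(p),& z=\frac{\tau(p)}{\tau(1)}.
\end{array}
$$
Put $\mz(\theta)=z\wedge\frac12$. Goldenshluger and Lepski \cite[Theorem 1]{GLa} proved that
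\begin{equation}\label{eq:GL}
\liminf_{n\to\infty}n^{\mz(\theta)}\cR_n[\cF_\vartheta]>0.
\end{equation}
Thus uniformly consistent estimation is impossible when $z=0$, and we assume $z>0$ throughout. In \cite{GLb} the rate $n^{-\mz(\theta)}$ is attained when $q\geq2p-1$ and $\vec r\in[1,p]^d\cup[p,\infty]^d$; the other cases are left open there.

\subsection{Minimax adaptive theory}
An estimator is \emph{optimally adaptive} over a collection of classes if its risk is $O(\cR_n[\cF_\vartheta])$ on each of them. Cleanthous, Georgiadis and Lepski \cite[Theorem 1]{CGLa} showed that for $p=2$ no such estimator exists over the whole scale. They obtained the lower bound $(\sqrt{\ln(n)}/n)^{z}$ for pairs of nonparametric classes with $\tau(2)\geq1$, and for certain pairs in $\Theta_2$. In \cite{CGLb} they attained this bound for $q=\infty$ and $\vec r\in[1,2]^d\cup[2,\infty]^d$. Three questions remained in \cite{CGLa}: what happens in the zone $\Theta_3$, whether one can adapt to $q$ alone, and what happens for $p\neq2$. (We use the numbering of the arXiv versions of these papers.)

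When optimal adaptation fails, one has to say what the best attainable accuracy is. We use the following notion, which is different from the criterion in \cite[Definition 2]{CGLa}.

\begin{definition}\label{def:sharp}
A family $\{\psi_n(\theta)\}$ is \emph{sharp} over a collection of classes if
\begin{itemize}
\item[(i)] some estimator has risk $O(\psi_n(\theta))$ on every class of the collection;
\item[(ii)] every estimator whose risk is at most $n^{-\mz(\theta)+o(1)}$ on every class of the collection satisfies $\liminf_n\psi_n^{-1}(\theta)\cR_n[\widetilde N_n,\cF_\vartheta]>0$ on every one of them.
\end{itemize}
The ratio $\psi_n(\theta)/\cR_n[\cF_\vartheta]$ is then the \emph{price for adaptation} at $\theta$.
\end{definition}

\subsection{Objectives and organization of the paper}\mbox{}

\step1 In Section \ref{sec:main} we give the sharp family for every integer $p\geq2$, with all three zones treated together and only three hypersurfaces excluded. The density may be unbounded, the $r_j$ may lie on both sides of $p$, and no upper bound on $\vec\beta$ is needed. The answers to the three questions follow.

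\step2 In Section \ref{sec:proc} we construct the estimator and state two bounds that hold for an arbitrary density in $\bL_p$.

\step3 Section \ref{sec:proofs} contains the proofs of the theorems and propositions. The auxiliary lemmas are proved in the Appendix.

\section{The price for adaptation in estimation of the $\bL_p$-norm of a density}\label{sec:main}

Put $\rho_p=p-2$ for even $p$ and $\rho_p=(p-3)\pp$ for odd $p$. On $\Theta_2$ define
$$
\me=\frac{1-1/q}{1-1/q-\tau(q)/\pp}\in(0,1),\qquad
\Theta_2^0=\big\{\theta\in\Theta_2:\ \me<\tfrac12,\ \min_jr_j\leq\rho_p\big\}.
$$
The set $\Theta_2^0$ is empty for $p=2,3$. Let $\gamma(\theta)=0$ if $z\geq\frac12$, and for $z<\frac12$ let
\begin{equation}\label{eq:gamma}
\gamma(\theta)=\begin{cases}
1,&\theta\in\Theta_1,\ p=2;\\
0,&\theta\in\Theta_1,\ p\geq3;\\
1,&\theta\in\Theta_2\setminus\Theta_2^0;\\
0,&\theta\in\Theta_2^0;\\
\big(p^2-\frac{p^2-1}{\tau(p)}\big)_+,&\theta\in\Theta_3.
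\end{cases}
\end{equation}
Finally set
$$
\psi_n(\theta)=\bigg(\frac{[\ln(n)]^{\gamma(\theta)/p}}{n}\bigg)^{\mz(\theta)}.
$$
We call $\theta$ \emph{regular} unless one of the following holds:
\begin{itemize}
\item $z=\frac12$;
\item $z<\frac12$, $\tau(p)=1$ and $\vec r\neq(p,\ldots,p)$;
\item $z<\frac12$, $\theta\in\Theta_3$ and $\tau(p)=1-p^{-2}$.
\end{itemize}

\begin{theorem}\label{th:upper}
The estimator $\widehat N_n$ of Section \ref{sec:proc}, which does not depend on $\vartheta$, satisfies for every regular $\theta$ and all $\vec L,Q$
$$
\limsup_{n\to\infty}\psi_n^{-1}(\theta)\,\cR_n[\widehat N_n,\cF_\vartheta]<\infty .
$$
Moreover, $\cR_n[\cF_\vartheta]\asymp n^{-\mz(\theta)}$ for every regular $\theta$.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $\gamma(\theta)>0$. There is a regular $\theta'$ with $\mz(\theta')>\mz(\theta)$ such that, whatever the radii of the two classes and whatever $\alpha>\mz(\theta)$,
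\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\inf_{\widetilde N_n}\Big\{n^{\alpha}\cR_n[\widetilde N_n,\cF_{\vartheta'}]+\psi_n^{-1}(\theta)\cR_n[\widetilde N_n,\cF_\vartheta]\Big\}>0.
\end{equation}
If $p=2$, or $\theta\in\Theta_3$, or $\theta\in\Theta_2$ with $\me\geq\frac12$, then \eqref{eq:lower} holds for every $\theta'$.
\end{theorem}

\begin{corollary}\label{cor:1}
The family $\{\psi_n(\theta)\}$ is sharp over the collection of all classes with regular $\theta$. The price for adaptation at $\theta$ is of order $[\ln(n)]^{\gamma(\theta)\mz(\theta)/p}$.
\end{corollary}

The three parts of the next statement answer Open problems 1, 2 and 3 of \cite{CGLa}, the last one for integer $p$.

\begin{corollary}\label{cor:2}
{\rm(1)} Let $p=2$ and $\Theta'''=\{\tau(2)<1,\ \tau(q)\geq0,\ \tau(\infty)<0\}$. There is no optimally adaptive estimator over $\Theta'''$. However, $\widehat N_n$ is optimally adaptive over $\Theta'''\cap\{\tau(2)<3/4\}$. On $\Theta'''\cap\{\tau(2)>3/4\}$ the price is of order $[\ln(n)]^{(4\tau(2)-3)/(2\tau(1))}$.

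{\rm(2)} Let $p=2$ and fix $\vec\beta,\vec r,\vec L,Q$ with $\tau(2)<1$. If $2<q<q'$ and $\tau(q)<0$, no estimator is optimally adaptive over the two classes with indices $q$ and $q'$.

{\rm(3)} Let $p\geq3$. There is no optimally adaptive estimator over the whole scale. However, $\widehat N_n$ is optimally adaptive over $\Theta_1\cap\{\tau(1)\neq2\}$.
\end{corollary}

\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
Part (i) of Definition \ref{def:sharp} is Theorem \ref{th:upper}. Part (ii) is \eqref{eq:GL} if $\gamma(\theta)=0$, and follows from \eqref{eq:lower} with $\mz(\theta)<\alpha<\mz(\theta')$ otherwise. The same choice of $\alpha$ rules out optimal adaptation over any regular pair with $\mz(\theta')>\mz(\theta)$ to which Theorem \ref{th:lower} applies.

For (1), note that $\Theta'''=\Theta_3\cap\{\tau(2)<1,\ z<\frac12\}$. With $d=1$, $r=8/5$, $q=2$ we have $\tau(2)=1-1/(8\beta)$, and any two values of $\beta$ in $(1/2,5/8)$ give such a pair in $\Theta'''$. For (2), both parameters lie in $\Theta_2$, where $z<1/p$, and $\kappa$ is strictly increasing in $q$ because $r<2$. For (3), take any regular $\theta\in\Theta_2\setminus\Theta_2^0$. The remaining statements are read from \eqref{eq:gamma}.
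\end{proof}

\begin{remark}
For $p=2$, Theorem \ref{th:lower} extends Propositions 1 and 2 of \cite{CGLa} to all pairs of classes, including pairs from different zones. Theorem \ref{th:upper} removes, for regular $\theta$, both restrictions of \cite{GLb} on the minimax rate. It also shows that the factor $\sqrt{\ln(n)}$ discussed in Open problem 2 of \cite{CGLb} can be avoided when $z>\frac12$.
\end{remark}

\begin{remark}
Here is an informal reason why the price can vanish. A logarithm is paid when a rough density can be mistaken for a much smoother one. If $p+1$ observations fall into one tiny box, or if coincidences of fewer than $p$ observations are too frequent, the data themselves show that $f$ is rough. An error of the corresponding size is then permitted, and a test at a constant level suffices. In $\Theta_3$, a density that produces about $\ln(n)$ coincidences of order $p$ and none of order $p+1$ needs at least about $[\ln(n)]^{p+1}$ peaks. The cost of these peaks in the Nikolskii norm gives the last line of \eqref{eq:gamma}.
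\end{remark}

\paragraph{\bf Open problem 1} We do not find the power of the logarithm at non-regular $\theta$. (For $p=2$, $q=\infty$ and isotropic classes, the case $z=\frac12$ is settled in \cite{CGLb}.) The risk of $\widehat N_n$ at such points is $n^{-\mz(\theta)+o(1)}$. Indeed, an arbitrarily small decrease of $\vec\beta$ makes $\theta$ regular and, up to a change of $\vec L$, enlarges the class, while $z$ is continuous in $\vec\beta$.

\paragraph{\bf Open problem 2} Our estimator relies on $\|f\|_p^p$ being a polynomial in $f$. The case of non-integer $p$ is not treated.

\paragraph{\bf Further references} The logarithmic loss for quadratic functionals goes back to \cite{EL}; see \cite{MTR} for smooth integral functionals of a density and \cite{HJM} for norms in the white noise model. Selection of frequency blocks was used for quadratic functionals in \cite{GT,Lau,CL}. Our bias correction is that of \cite[Lemma 1]{GLb}. Lemma \ref{lem:self} is an order $p$ counterpart of the inequalities for decoupled $U$-statistics in \cite{CGLb}, proved by an induction in the spirit of \cite{KV}. Taking medians over groups goes back to \cite{NY}. The lower bound combines the two-class argument of \cite{Lep,BL}, the flat background density of \cite{GLa,CGLa}, moment matching \cite{LNS}, Poissonization with approximate normalization \cite{WY} and a truncated second moment \cite{IS}. The new ingredients are the rules (a) and (c) below, Lemma \ref{lem:decay}, and the particular priors of Section \ref{sec:lower}.

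\section{Estimation procedure and generic bounds}\label{sec:proc}

In this section $f\in\bL_p$ is an arbitrary density and $N=\|f\|_p$. Until Section \ref{sec:upper}, the constants $C,c>0$ and the meaning of ``$n$ large'' depend only on $p$, $d$ and the function $\varphi$ below. We drop the index $f$ from $\bP$ and $\bE$.

\subsection{Family of estimators}
Fix an even smooth function $\varphi$ on $\bR$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\varphi_0=\varphi$ and $\varphi_k(\xi)=\varphi(2^{-k}\xi)-\varphi(2^{1-k}\xi)$, $k\geq1$. For $\ell\in\{0,1,\ldots\}^d$ let $|\ell|=\sum_j\ell_j$, and let $K_\ell$ have Fourier transform $\prod_j\varphi_{\ell_j}(\xi_j)$. Set
$$
f_\ell=K_\ell*f,\qquad b_\ell=\|f_\ell\|_p,\qquad \nu_\ell=n^{-1}2^{|\ell|/\pp}.
$$
For a finite set $\Omega$ of indices put $K_\Omega=\sum_{\ell\in\Omega}K_\ell$ and
$$
\cB(\Omega)=\|f-K_\Omega*f\|_p,\quad \nu(\Omega)=\sum_{\ell\in\Omega}\nu_\ell,\quad
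\Lambda^2(\Omega)=\Big[\sum_{\ell\in\Omega}(\nu_\ell b_\ell)^{\frac1{p-1}}\Big]^{p-1}.
$$
We use three standard facts:
\begin{equation}\label{eq:LP}
\|K_\ell\|_s\leq C2^{|\ell|(1-1/s)},\qquad \|f_\ell\|_\infty\leq C2^{|\ell|/p}b_\ell,\qquad \|K_\Omega*g\|_s\leq C_s\|g\|_s .
\end{equation}
The first, for $1\leq s\leq\infty$, follows by scaling. The second is Nikolskii's inequality for band-limited functions. The third holds for $1<s<\infty$, uniformly in $\Omega$, by the Marcinkiewicz multiplier theorem \cite[Section 6.2]{Gra}: the Fourier transform $\mathsf m$ of $K_\Omega$ satisfies $|\xi^{a}\partial^{a}\mathsf m(\xi)|\leq C$ for all $a\in\{0,1\}^d$. Since $f=\sum_\ell f_\ell$ in $\bL_p$,
\begin{equation}\label{eq:bias}
\cB(\Omega)\leq (CN)\wedge\sum_{\ell\notin\Omega}b_\ell .
\end{equation}

Split the sample into five parts of size $\lfloor n/5\rfloor$. A \emph{group} is a union of $p$ disjoint \emph{batches} of a common size $m$, and we write $h=n/m$. To cut a part into $t$ groups means to take $m=\lfloor n/(5pt)\rfloor$. We only use $t\leq C\ln(n)$, so that $h\asymp t$.

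Regard the fifth part as one group. Let $\hat g_i(x)$ be the average of $K_\Omega(x-X_k)$ over its $i$-th batch. Let $T'$ be the average of $(\hat g_1\cdots\hat g_{p-1})(X_k)$ over its $p$-th batch, and $T''=\int\hat g_1\cdots\hat g_p$. Define
$$
T=pT'-(p-1)T'',\qquad \widehat N(\Omega)=(T_+)^{1/p}.
$$

\begin{proposition}\label{prop:fixed}
For $n$ large and every finite $\Omega$,
$$
\cR_n[\widehat N(\Omega),f]\leq C\big[N^{-1}\cB^2(\Omega)+\nu(\Omega)+\Lambda(\Omega)\big].
$$
\end{proposition}

\subsection{Selection rule}
Fix $\ell$; the dependence on $\ell$ is often omitted below. Let $Y_k=2^\ell X_k$, where $2^\ell x=(2^{\ell_j}x_j)_{j\leq d}$, and write $K_\ell(x)=2^{|\ell|}\mathsf k(2^\ell x)$. There are only $2^d$ possible functions $\mathsf k$. Hence, for a suitable $C_0$, all of them satisfy
$$
|\mathsf k(x)|\leq w(x):=C_0\prod_{j=1}^d(1+|x_j|)^{-2}.
$$
For the $i$-th batch of a group put $\hat\delta_i(x)=h\sum_k\mathsf k(x-Y_k)$ and $\hat\lambda_i(x)=h\sum_kw(x-Y_k)$, the sums running over the batch. For $1\leq s\leq p$ set
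$$
S_s=\begin{cases}\int\hat\delta_1\hat\delta_2\cdots\hat\delta_s,&s\text{ even},\\ \int\hat\lambda_1\hat\delta_2\cdots\hat\delta_s,&s\text{ odd},\end{cases}
\qquad Z=\int\hat\lambda_1\cdots\hat\lambda_p .
$$
The group \emph{signals} if $S_p\geq A_1h^p(h^p+Z)^{2/3}$. It \emph{has a cluster} if some unit cube of the integer lattice contains at least $p+1$ of its points $Y_k$. Here $A_1$, and $A_2$ below, are sufficiently large constants depending only on $p,d,\varphi$. Consider three conditions.

\begin{itemize}
\item[(a)] The first part is cut into $13p^2$ groups, and each of them signals and has a cluster.
\item[(b)] The second part, regarded as one group, satisfies $S_p\geq A_2\sqrt{u(u+Z)}$, where $u=H^{p-1}\ln(n)$ and $H=1+\max_i\|\hat\lambda_i\|_\infty$.
\item[(c)] (Only for $p\geq3$.) The fourth part is cut into $\hat t$ groups, and each of them signals.
\end{itemize}

To define $\hat t$, cut the third part into $t_n=2\lceil6\ln(n)\rceil+1$ groups, and let $\widetilde S_s,\widetilde Z$ be the medians of $S_s,Z$ over these groups. Put
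\begin{gather*}
E_s=[\ln(n)]^{p+1}n^{\frac{p-s}{2p-2}}(1+\widetilde Z)^{1/2},\qquad
\hat c=\frac{(\widetilde S_{p-1}-E_{p-1})_+^2}{|\widetilde S_{p-2}|+E_{p-2}},\\
\hat t=t_n\wedge\big(12+\lceil2\ln_+(1/\hat c)\rceil\big),
\end{gather*}
with $\hat t=t_n$ if $\hat c=0$. Let $\hO$ consist of all $\ell$ with $\nu_\ell\leq n^{-3/4}$, together with those $\ell$ with $\nu_\ell\leq1$ for which at least one of (a), (b), (c) holds. Our estimator is
$$
\widehat N_n=\widehat N(\hO).
$$

To describe the behavior of the rule, put $\delta=\bE\hat\delta_1$ and $\lambda=\bE\hat\lambda_1$. These functions do not depend on $m$. Set
$$
B=\|\delta\|_p,\quad R=\|\lambda\|_p,\quad G=\|\lambda\|_{p+1},\quad \omega=B+\|\lambda\|_\infty^{p-1}(1+R)^{3/2-p}.
$$

\begin{proposition}\label{prop:select}
Let $l_n=[\ln(n)]^{1/p}$. For $n$ large and $n^{-3/4}<\nu_\ell\leq1$,
\begin{align}
\bP(\ell\in\hO)&\leq C(\omega^2+n^{-4}),\label{eq:in}\\
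\bP(\ell\notin\hO)&\leq CR^2B^{-3}+C(1+G)^{-4}\big(1\wedge l_nR^2B^{-3}\big),\label{eq:out}\\
\bP(\ell\notin\hO)&\leq C\,\bE[\hat t^{\,p+3}]\,R^2B^{-3}\qquad\text{if }p\geq3.\label{eq:out3}
\end{align}
\end{proposition}

\section{Proofs of Propositions \ref{prop:fixed}, \ref{prop:select} and Theorems \ref{th:upper}, \ref{th:lower}}\label{sec:proofs}

We write $(g\otimes g)(x,x')=g(x)g(x')$.

\subsection{Proof of Proposition \ref{prop:fixed}}
Omit $\Omega$ from the notation and put $g=K*f$. By \eqref{eq:LP}, $\|g\|_p\leq CN$ and $\|g\|_p\leq\|K\|_p\leq Cn\nu$. Since $2^{|\ell|/p}=(n\nu_\ell)^{1/(p-1)}$, we also have
\begin{equation}\label{eq:sup}
\|g\|_\infty^{p-1}\leq Cn\Lambda^2\max_{\ell\in\Omega}b_\ell^{p-2}\leq Cn\Lambda^2N^{p-2}.
\end{equation}

\step1 We have $\bE T=\int[g^p+pg^{p-1}(f-g)]$. Taylor's formula and H\"older's inequality give $|\bE T-N^p|\leq C\cB^2N^{p-2}$.

\step2 The covariance function of $\hat g_i$ is
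$$
\Sigma(x,x')=m^{-1}\big\{K*[K(x-\cdot)f](x')-g(x)g(x')\big\}.
$$
Applying \eqref{eq:LP} in the variable $x'$ and then integrating in $x$, we get $\|\Sigma\|_{\bL_p(\bR^{2d})}\leq C\nu N$. Let $U=\int f\hat g_1\cdots\hat g_{p-1}$ be the conditional mean of $T'$ given the first $p-1$ batches. By independence,
$$
\bE (T'')^2=\iint(g\otimes g+\Sigma)^p,\qquad \bE U^2=\iint(f\otimes f)(g\otimes g+\Sigma)^{p-1}.
$$
Expand in powers of $\Sigma$. The terms of degree $0$ are the squared means. By H\"older's inequality, a term of degree $k\geq2$ is at most $C\nu^kN^{2p-k}$. A term of degree $1$ is a constant multiple of
$$
\iint(F\otimes F)\Sigma\leq m^{-1}\int(K*F)^2f\leq Cn^{-1}N\|K*F\|_{2\pp}^2,
$$
where $F=F_1$ or $F=F_1+F_2$, with $F_1=g^{p-1}$ and $F_2=(f-g)g^{p-2}$. By \eqref{eq:LP} and \eqref{eq:sup},
\begin{align*}
\|K*F_1\|_{2\pp}^2&\leq C\|g\|_\infty^{p-1}\|g\|_p^{p-1}\leq Cn\Lambda^2N^{2p-3},\\
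\|K*F_2\|_{2\pp}^2&\leq\|K*F_2\|_\infty\|K*F_2\|_{\pp}\leq C\|K\|_p\|F_2\|_{\pp}^2\leq Cn\nu\cB^2N^{2p-4}.
\end{align*}

\step3 Plancherel's identity gives $\|K\|_2^2\leq C\sum_{\ell\in\Omega}2^{|\ell|}\leq C(n\nu)^{\pp}$. Therefore
$$
\bE(T'-U)^2\leq m^{-1}\int f\big(g^2+m^{-1}K^2*f\big)^{p-1}\leq C\Lambda^2N^{2p-2}+C\nu^pN^p.
$$

\step4 With $\Delta=\cB^2/N+\nu+\Lambda$ we have shown $\bE(T-N^p)^2\leq C\Delta^2(N+\Delta)^{2p-2}$. If $N\geq\Delta$, use $|\widehat N-N|\leq N^{1-p}|T-N^p|$. Otherwise use $|\widehat N-N|\leq|T-N^p|^{1/p}$ and Jensen's inequality. \qed

\subsection{Proof of Proposition \ref{prop:select}}

\subsubsection{Auxiliary lemmas}
By a change of variables and \eqref{eq:LP},
\begin{equation}\label{eq:scale}
\|\delta\|_s=n2^{-|\ell|(1-1/s)}\|f_\ell\|_s,\qquad B=b_\ell/\nu_\ell\leq R\leq CN/\nu_\ell,\qquad \|\delta\|_\infty\leq CB.
\end{equation}
Also $|\delta|\leq\lambda$, $\|\lambda\|_1=n\|w\|_1$ and $R\leq Cn$. For a unit lattice cube $I$ put $x_I=n\bP(Y_1\in I)$. The function $w$ is integrable and changes by a bounded factor under shifts of bounded length. Hence
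\begin{equation}\label{eq:cells}
\|\lambda\|_s\asymp\|(x_I)_I\|_{s},\quad 1\leq s\leq\infty;\qquad\text{in particular }\ \|\lambda\|_\infty\leq C(R\wedge G).
\end{equation}
Put $\mu_s=\bE S_s$. It equals $\int\delta^s$ for even $s$ and $\int\lambda\delta^{s-1}$ for odd $s$. In both cases $\mu_s\geq\|\delta\|_s^s$. Also $\bE Z=R^p$.

\begin{lemma}\label{lem:var}
For $2\leq s\leq p$ and $0<\epsilon\leq1$,
\begin{align*}
\Var S_s&\leq C\Big[\epsilon\mu_s^2+\epsilon^{1-s}h^s\int\lambda^s+1_{\{s\ \mathrm{odd}\}}\,\epsilon^{2-s}h^s\int\lambda^{s+1}\Big],\\
\Var Z&\leq C\big[\epsilon R^{2p}+\epsilon^{1-p}h^pR^p\big].
\end{align*}
Moreover, $\bP(Z\leq R^p/2)\leq Ch/R$.
\end{lemma}

\begin{lemma}\label{lem:signal}
Let $A_1$ be large enough. If $\omega\leq1$, a group signals with probability at most $e^{-1}[h/(h+R)]^{1/6}$. In all cases, it fails to signal with probability at most $Ch^{p+3}R^2B^{-3}$.
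\end{lemma}

\begin{lemma}\label{lem:self}
For the group in {\rm(b)} put $H_*=H+\|\delta\|_\infty$ and $u_*=H_*^{p-1}\ln(n)$. With probability at least $1-Cn^{-4}$ we have $|S_p-\mu_p|\leq C\sqrt{u_*(u_*+Z)}$.
\end{lemma}

\begin{lemma}\label{lem:median}
Let $p\geq3$ and let $n$ be large. With probability at least $1-3n^{-4}$ we have, for $s=p-2$ and $s=p-1$,
$$
|\widetilde S_s-\mu_s|\leq\tfrac12\mu_s+E_s,\qquad E_s\leq C[\ln(n)]^{2p+1}n^{\frac{p-s}{2p-2}}(1+R)^{p/2}.
$$
\end{lemma}

\subsubsection{Proof of the proposition}
To prove \eqref{eq:in} we may assume $\omega\leq1$. Steps $1^0$--$3^0$ bound the probabilities of (a), (b) and (c) under this assumption.

\step1 By \eqref{eq:cells}, a group in (a) has a cluster with probability at most
$$
\sum_Ix_I^{p+1}\leq C\|\lambda\|_\infty R^p\leq C\omega^{1/(p-1)}(1+R)^{p+1}.
$$
By Lemma \ref{lem:signal} it signals with probability at most $C(1+R)^{-1/6}$. Use the first bound for $2(p-1)$ groups and the second for $12(p^2-1)$ other groups. The powers of $1+R$ cancel, so (a) has probability at most $C\omega^2$.

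\step2 We have $u_*\leq Cu$ because $\|\delta\|_\infty\leq CB\leq C$. If $p$ is even, $\mu_p\leq1$. If $p$ is odd, $\mu_p\leq RB^2$. In that case either $\mu_p\leq1$, or $1/R\leq B^2$ and Lemma \ref{lem:var} gives $\mu_p\leq R\leq(2Z)^{1/p}$ outside an event of probability $CB^2$. Thus $\mu_p\leq2\sqrt{u(u+Z)}$ outside such an event. By Lemma \ref{lem:self}, for $A_2$ large enough (b) has probability at most $C(B^2+n^{-4})$.

\step3 Let $p\geq3$. The Cauchy--Schwarz and H\"older inequalities give $\mu_{p-1}^2\leq\mu_{p-2}B^p$ for odd $p$, and $\mu_{p-1}^2\leq\mu_{p-2}B^{p-2}R^2$ for even $p$. On the event of Lemma \ref{lem:median} the numerator of $\hat c$ is at most $\frac94\mu_{p-1}^2$ and its denominator is at least $\frac12\mu_{p-2}$. Hence $\hat c\leq5B^2(1+R)^2$ there. Now $\hat t\geq12$ is independent of the fourth part, and $e^{-\hat t/2}\leq\hat c+n^{-4}$. By Lemma \ref{lem:signal}, (c) has probability at most
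$$
C(1+R)^{-2}\,\bE[\hat t^{\,2}e^{-\hat t}]\leq C(1+R)^{-2}\,\bE e^{-\hat t/2}\leq C(B^2+n^{-4}).
$$
This proves \eqref{eq:in}. From now on $\omega$ is arbitrary.

\step4 Let $n_I$ be the number of points of a group of (a) or (b) in the cube $I$. It is binomial with mean of order $x_I$. Hence $\bP(n_I\leq p)\leq\exp\{-c(x_I\wedge x_I^{p+1})\}$: split the group into $p+1$ nearly equal pieces, and note that each meets $I$ with probability at least $1-e^{-cx_I}$. For multinomial counts, $\bP(n_I\leq p\ \ \forall I)\leq\prod_I\bP(n_I\leq p)$; see \cite{Mal}. Moreover $\sum_I(x_I\wedge x_I^{p+1})\geq\|(x_I)_I\|_{p+1}-1$. So the group has no cluster with probability at most $Ce^{-cG}$. By Lemma \ref{lem:signal} and the independence of the parts,
\begin{equation}\label{eq:ab}
\bP(\ell\notin\hO)\leq CR^2B^{-3}+Ce^{-cG}\,\bP(\text{(b) fails}).
\end{equation}

\step5 If $l_nR^2>B^3$, then \eqref{eq:ab} already gives \eqref{eq:out}. Otherwise $l_n\leq R$. If (b) fails on the event of Lemma \ref{lem:self}, then $B^p\leq\mu_p\leq C\sqrt{u_*(u_*+Z)}$. Since $u_*\leq(H_*l_n)^p$, this implies
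$$
B^3\leq CH_*^3\,l_n^{3/2}(l_n^p+Z)^{3/(2p)}.
$$
We have $H_*\leq C(1+G+\max_In_I)$. With $k=p+12$, factorial moments give $\bE\max_In_I^k\leq C(1+\sum_Ix_I^k)\leq C(1+G)^k$. Hence $\bE H_*^{12}\leq C(1+G)^{12}$. Also $\bE(l_n^p+Z)^{2/p}\leq CR^2$. By the inequalities of Markov and H\"older,
$$
\bP(\text{(b) fails})\leq C(1+G)^3(l_nR)^{3/2}B^{-3}+Cn^{-4}\leq C(1+G)^3l_nR^2B^{-3}.
$$
In the last step we used $l_n\leq R$ and $R^2B^{-3}\geq1/R\geq c/n$. With \eqref{eq:ab} this proves \eqref{eq:out}.

\step6 The proof of Lemma \ref{lem:signal} bounds the probability that one group fails to signal by $C(h^p+h^5)R^2B^{-3}$. For $p\geq3$ this is at most $Ch^{p+2}R^2B^{-3}$. A union bound over the $\hat t$ groups in (c), conditionally on $\hat t$, gives \eqref{eq:out3}. \qed

\subsection{Proof of Theorem \ref{th:upper}}\label{sec:upper}
From now on constants may depend on the class, but not on $n$, $\ell$ or $f\in\cF_\vartheta$. For vectors in $\bR^d$, $\|\cdot\|$ is the $\ell_1$-norm and inequalities are coordinatewise.

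\subsubsection{Auxiliary lemmas}
Put $\Lambda_\ell=\Lambda(\{k:k\leq\ell\})$.

\begin{lemma}\label{lem:omega}
We have $b_k\leq C\nu_\ell R$ for all $k\leq\ell$, and $\nu_\ell\omega\leq b_\ell+C\nu_\ell^{-1}\Lambda_\ell^2(1+R)^{-1/2}$.
\end{lemma}

The next lemma says that, among the blocks with a given $|\ell|$, only boundedly many matter. Let $\varsigma$ equal $\pp\kappa$ on $\Theta_1$, $-\kappa/(1/p-1/q)$ on $\Theta_2$ and $-1$ on $\Theta_3$. Define $v\in\bR^d$ by $\beta_jv_j=\kappa-\varsigma(1/r_j-1/p)$.

\begin{lemma}\label{lem:decay}
We have $\|f_\ell\|_{r_j}\leq C2^{-\beta_j\ell_j}$ for all $j$, and $b_\ell\leq C2^{-\kappa|\ell|}$. If $r\neq p$ or $\vec r=(p,\ldots,p)$, then
\begin{equation}\label{eq:decay}
b_\ell\leq C2^{-\kappa|\ell|-cd_\ell},\qquad d_\ell:=\big\|\ell-|\ell|v\big\|.
\end{equation}
If $r<p$, define $a\in(0,1)$ by $\frac1p=\frac ar+\frac{1-a}{p+1}$. Then there are points $\ell^1(m)\in\bR^d$, $m\geq0$, depending only on $n$ and $\theta$, such that
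\begin{equation}\label{eq:decay2}
\tilde b_\ell:=\frac{b_\ell}{1+G}\leq C\nu_\ell^{1-a}\,2^{-a\kappa|\ell|-c\|\ell-\ell^1(|\ell|)\|}.
\end{equation}
\end{lemma}

\subsubsection{Proof of the theorem}
Write $\psi=\psi_n(\theta)$ and
$$
\Sigma_1=\sum_\ell\nu_\ell\,\bP(\ell\in\hO)^{1/2},\qquad \Sigma_2=\sum_\ell b_\ell\,\bP(\ell\notin\hO)^{1/4}.
$$
The set $\hO$ is independent of the fifth part. Proposition \ref{prop:fixed}, \eqref{eq:bias} and Minkowski's inequality give
$$
\cR_n[\widehat N_n,f]\leq C\big[\Sigma_1+(\bE\Lambda^2(\hO))^{1/2}+N\wedge(\Sigma_2^2/N)\big].
$$
It suffices to bound the first two terms by $C\psi$ and to prove that
\begin{equation}\label{eq:goal}
\Sigma_2\leq C\sqrt{\psi N}\qquad\text{whenever }N\geq\psi .
\end{equation}
There are $O(\ln^d(n))$ indices with $\nu_\ell\leq1$, so by \eqref{eq:in}
\begin{equation}\label{eq:S1}
\Sigma_1\leq C\sum_{\nu_\ell\leq1}(\nu_\ell\wedge\nu_\ell\omega)+o(n^{-1/2}).
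\end{equation}
By \eqref{eq:scale}, $R^2B^{-3}\leq C\nu_\ell N^2b_\ell^{-3}$. The indices not covered by Proposition \ref{prop:select} satisfy $\bP(\ell\notin\hO)\leq CR^2B^{-3}$ trivially. Indeed, the probability is zero if $\nu_\ell\leq n^{-3/4}$, while $R^2B^{-3}\geq\nu_\ell/b_\ell\geq c$ if $\nu_\ell>1$.

\step1 \emph{The case $z>\frac12$, that is, $\kappa>1/\pp$.} Here $\nu_\ell b_\ell\leq Cn^{-1}2^{-c|\ell|}$, so $\Lambda^2(\Omega)\leq C/n$ for all $\Omega$. By \eqref{eq:out},
$$
\Sigma_2\leq C\sum_{\nu_\ell>n^{-3/4}}(l_n\nu_\ell b_\ell N^2)^{1/4}\leq Cn^{-1/4}N^{1/2},
$$
because $|\ell|\geq c\ln(n)$ in this sum. Take $\epsilon\in(0,\frac12]$ with $(1-\epsilon)\kappa>1/\pp$. For $k\leq\ell$ we have $b_k\leq C(\nu_\ell R)^\epsilon2^{-(1-\epsilon)\kappa|k|}$, so $\Lambda_\ell^2\leq Cn^{-1}(\nu_\ell R)^\epsilon$. Lemma \ref{lem:omega} now gives $\nu_\ell\omega\leq b_\ell+Cn^{-1}\nu_\ell^{\epsilon-1}$. Each term in \eqref{eq:S1} is thus at most $Cn^{-z}+Cn^{-1/(2-\epsilon)}$, and $\Sigma_1=o(n^{-1/2})$. Together with \eqref{eq:GL} this proves both assertions in this case.

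\step2 \emph{The stochastic terms for $z<\frac12$.} Now $\kappa<1/\pp$ and \eqref{eq:decay} applies. Put $\e=n^{-z}$ and define the real number $m_*$ by $2^{-\kappa m_*}=\e$. Then $\nu_\ell=\e2^{(|\ell|-m_*)/\pp}$. Put
$$
D_\ell=1+\big||\ell|-m_*\big|+d_\ell .
$$
For each $c>0$ the sum $\sum_\ell2^{-cD_\ell}$ is bounded uniformly in $n$. By \eqref{eq:decay},
$$
\nu_\ell b_\ell\leq C\e^22^{-cD_\ell}\ \ \text{if }|\ell|\leq m_*,\qquad b_\ell\leq C\e2^{-cD_\ell}\ \ \text{if }|\ell|>m_* .
$$
Hence $\Lambda^2(\Omega)\leq C\e(\e+\nu(\Omega))$ for all $\Omega$.

Let $\bar b_\ell=2^{-\kappa|\ell|-c_1d_\ell}$ with $c_1>0$ small. For $k\leq\ell$ we have $d_\ell\leq d_k+C(|\ell|-|k|)$. Since $\kappa<1/\pp$, this gives $\nu_kb_k\leq C\nu_\ell\bar b_\ell2^{-c(|\ell|-|k|)}$. So $\Lambda_\ell^2\leq C\nu_\ell\bar b_\ell$, and $\nu_\ell\omega\leq C\bar b_\ell$ by Lemma \ref{lem:omega}. Moreover
\begin{equation}\label{eq:oracle}
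\sum_\ell(\nu_\ell\wedge\bar b_\ell)\leq\sum_{|\ell|\leq m_*}(\nu_\ell\bar b_\ell)^{1/2}+\sum_{|\ell|>m_*}\bar b_\ell\leq C\e .
\end{equation}
Thus $\Sigma_1\leq C\e$ and $\bE\Lambda^2(\hO)\leq C\e^2$.

Apply Proposition \ref{prop:fixed} to the nonrandom set $\{\ell:\nu_\ell\leq\bar b_\ell\}$. By \eqref{eq:bias} and \eqref{eq:oracle} we get $\cR_n[\cF_\vartheta]\leq C\e$. With \eqref{eq:GL} this is the second assertion of the theorem. It remains to prove \eqref{eq:goal}, so let $N\geq\psi$.

\step3 \emph{The case $\gamma(\theta)=1$.} We use the following observation. Let $0<\kappa_1<1/\pp$ and $\eta\leq N$. Suppose that for some $l$, $m_0$ and $\ell^0(\cdot)$
$$
a_\ell\leq C\eta\,2^{-\kappa_1(|\ell|-m_0)-c\|\ell-\ell^0(|\ell|)\|},\qquad l\nu_\ell=\eta\,2^{(|\ell|-m_0)/\pp}.
$$
Then
\begin{equation}\label{eq:sum}
a_\ell\wedge(la_\ell\nu_\ell N^2)^{1/4}\leq C\sqrt{\eta N}\;2^{-c||\ell|-m_0|-c\|\ell-\ell^0(|\ell|)\|},
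\end{equation}
as one sees by taking the first term of the minimum for $|\ell|>m_0$ and the second otherwise. The right side of \eqref{eq:sum} has sum at most $C\sqrt{\eta N}$.

By \eqref{eq:out}, $\bP(\ell\notin\hO)\leq1\wedge Cl_nR^2B^{-3}$. So \eqref{eq:sum} with $a_\ell=b_\ell$, $\kappa_1=\kappa$, $l=l_n$ and $\eta=(l_n/n)^z$ proves \eqref{eq:goal} when $\gamma(\theta)=1$.

\step4 \emph{The case $\theta\in\Theta_3$, $\tau(p)<1$.} The first term of \eqref{eq:out} contributes at most $C\sqrt{\e N}$ to $\Sigma_2$, by \eqref{eq:sum} with $a_\ell=b_\ell$, $l=1$, $\eta=\e$. The second contributes at most
\begin{equation}\label{eq:second}
C\sum_\ell\tilde b_\ell\wedge(l_n\tilde b_\ell\nu_\ell N^2)^{1/4}.
\end{equation}
By \eqref{eq:decay2}, $\tilde b_\ell\leq C\e2^{-\kappa_1(|\ell|-m_*)-c\|\ell-\ell^1(|\ell|)\|}$ with $\kappa_1=a\kappa-(1-a)/\pp$. Since $(1-a)/a=p(p+1)\beta(1-\tau(p))$ and $\kappa=\beta\tau(p)$,
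$$
\kappa_1=a\kappa\Big(p^2-\frac{p^2-1}{\tau(p)}\Big),\qquad \kappa_1+1/\pp=a(\kappa+1/\pp).
$$
Regularity of $\theta$ gives $\kappa_1\neq0$. If $\kappa_1<0$, then \eqref{eq:second} is at most
$$
C\sum_{|\ell|\leq m_*}\tilde b_\ell+C\sum_{|\ell|>m_*}b_\ell\leq C\e .
$$
If $\kappa_1>0$, apply \eqref{eq:sum} with $a_\ell=\tilde b_\ell$, $l=l_n$ and $2^{(m_*-m_0)(\kappa_1+1/\pp)}=l_n$. Then $\eta=\e\, l_n^{\kappa_1/(\kappa_1+1/\pp)}=\e\, l_n^{\gamma(\theta)z}=\psi$. In both cases \eqref{eq:goal} follows.

\step5 \emph{The case $p\geq3$, $\theta\in\Theta_1\cup\Theta_2^0$.} Here $\psi=\e$. The indices with $b_\ell\leq\sqrt{\e N}2^{-D_\ell}$ contribute at most $C\sqrt{\e N}$ to $\Sigma_2$. We claim that for every other index, $\hat t\leq CD_\ell$ on the event of Lemma \ref{lem:median}. Granting this, $\bE\hat t^{\,p+3}\leq CD_\ell^{p+3}$. Then \eqref{eq:out3} and \eqref{eq:sum} with $l=1$ bound the corresponding term of $\Sigma_2$ by $CD_\ell^{p+3}2^{-cD_\ell}\sqrt{\e N}$, and \eqref{eq:goal} follows.

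Since $\hat t\leq t_n$, in proving the claim we may assume $D_\ell\leq c_2\ln(n)$, with $c_2>0$ as small as we wish. Write $x\preceq y$ if $x\leq2^{CD_\ell}y$ with $C$ independent of $c_2$. We have $\e\preceq\nu_\ell\preceq\e$ and $\e\leq\sqrt{\e N}\preceq b_\ell\preceq\e$. Therefore
$$
1\preceq B\leq R\preceq1 .
$$
Put $V=2^{\varsigma m_*}$ and $M=2^{m_*}V$. The bound $\|f_\ell\|_s\preceq\e V^{1/s-1/p}$ holds for $s=r_1,\ldots,r_d$, by Lemma \ref{lem:decay} and $\|\ell-m_*v\|\leq CD_\ell$. It also holds for $s=1$ on $\Theta_1$ and for $s=q$ on $\Theta_2$, where its right side equals $1$. By interpolation and \eqref{eq:scale},
\begin{equation}\label{eq:line}
\|\delta\|_s\preceq M^{1/s-1/p}
\end{equation}
for all $s$ in an interval. This interval contains some $\bar s>p$, and it contains $\rho_p$ when $p\geq4$. Furthermore, $M^{1/\pp}=n\e V^{1/\pp}$ equals $n$ on $\Theta_1$ and $n^{1-\me}$ on $\Theta_2^0$. As $\me<\frac12$ on $\Theta_2^0$, Lemma \ref{lem:median} gives
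\begin{equation}\label{eq:Es}
E_s\preceq n^{-c}M^{(p-s)/p},\qquad s=p-2,\ p-1 .
\end{equation}

Next, $\mu_{p-2}\preceq M^{2/p}$. For even $p$ this is \eqref{eq:line} with $s=\rho_p$. For odd $p\geq5$ it follows from $\mu_{p-2}\leq R\|\delta\|_{\rho_p}^{p-3}$. For $p=3$ we are in $\Theta_1$, and $\mu_1=n\|w\|_1=\|w\|_1M^{2/3}$.

Interpolating $B=\|\delta\|_p$ between the exponents $p-1$ and $\bar s$, and using $1\preceq B$ and \eqref{eq:line} at $\bar s$, we get $M^{1/p}\preceq\|\delta\|_{p-1}^{p-1}\leq\mu_{p-1}$. So for $c_2$ small, \eqref{eq:Es} gives $E_{p-1}\leq\mu_{p-1}/8$. Then
$$
\frac1{\hat c}\leq\frac{\frac32\mu_{p-2}+2E_{p-2}}{(\mu_{p-1}/4)^2}\preceq1,
$$
which means $\hat t\leq CD_\ell$. The claim and the theorem are proved. \qed

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:lower}
We use two small constants: $\epsilon_0$ is chosen first and $\epsilon_1$ second. The constants $C,c$ depend on neither of them, while $C'$ may depend on $\epsilon_0$. Throughout, $n$ is large.

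\step1 \emph{Choice of parameters.} Put $t=\epsilon_1\ln(n)$ and $\eta=n^{-z}t^{\gamma(\theta)z/p}$. Thus $\eta$ is a constant multiple of $\psi_n(\theta)$. Let
$$
V=\eta^{-\pp}\ \text{ on }\Theta_1,\qquad V=\eta^{\frac1{1/p-1/q}}\ \text{ on }\Theta_2,\qquad V=\big(t^p/(n\eta)\big)^{\pp}\ \text{ on }\Theta_3,
$$
and set
$$
\sigma_j=(\eta V^{1/r_j-1/p})^{1/\beta_j},\quad \sigma=\prod_j\sigma_j,\quad M=V/\sigma,\quad \mm=\eta V^{1/\pp}.
$$
Then $\sigma^\beta=\eta V^{1/r-1/p}$. In the three zones $\mm$ equals $1$, $(t^{1/p}/n)^{\me}$ and $t^p/n$, respectively. We claim that
\begin{equation}\label{eq:param}
n\eta\sigma^{1/\pp}=t^{1/p},\qquad M\geq t^{p+1},\qquad \eta V^{1/s-1/p}\leq1\ \ \text{for }1\leq s\leq q.
\end{equation}
The last inequality needs checking only at $s=q$, since $\mm\leq1$.

On $\Theta_1\cup\Theta_2$ we have $\gamma(\theta)=1$ and $\sigma=\eta^{1/\kappa}$, which gives the identity. Then $M^{1/\pp}=n\mm t^{-1/p}$ exceeds a positive power of $n$. Also $\eta V^{1/q-1/p}\leq1$ by the choice of $V$.

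On $\Theta_3$ put $\sigma_*=(t^{1/p}/(n\eta))^{\pp}$, so that $V=t^{p+1}\sigma_*$. The equality $\sigma=\sigma_*$ is equivalent to $\sigma_*^\kappa=\eta\, t^{(p+1)(1/r-1/p)}$. This holds because $\pp\kappa=z/(1-z)$ and
$$
\gamma(\theta)z/p=z/p-(1-z)(p+1)(1/r-1/p).
$$
So $M=t^{p+1}$, $\sigma\to0$ and $\eta V^{1/q-1/p}=\sigma^{\beta\tau(q)}M^{1/q-1/r}\leq1$. This proves \eqref{eq:param}. In particular $\sigma_j\leq1$.

\step2 \emph{Parameterized family of functions.} Fix a smooth compactly supported density $F$ equal to $\frac12$ on $[0,1]^d$. Put $a=(\epsilon_0\eta)^{\pp}$ and $F_a(x)=aF(a^{1/d}x)$. Then $\|F_a\|_p=\epsilon_0\eta\|F\|_p$. As $a\to0$, all norms $\|F_a\|_s$, $s>1$, and all Nikolskii seminorms of $F_a$ tend to zero. So $F_a$ belongs to any given class for large $n$.

Place $J\asymp1/(a\sigma)$ disjoint boxes with sides $\sigma_1,\ldots,\sigma_d$ in $[0,a^{-1/d}]^d$. Fix a nonzero smooth function $\phi$ supported in $(0,1)^d$ with $0\leq\phi\leq1$, and let $\phi_i$ be its copy rescaled to the $i$-th box. For $y\in[-1,\infty)^J$ set
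$$
g_y=\frac a2\sum_{i=1}^Jy_i\phi_i,\qquad f_y=\frac{F_a+g_y}{\int(F_a+g_y)} .
$$
Each $f_y$ is a density. Write $[y]_s=(J^{-1}\sum_i|y_i|^s)^{1/s}$, and $[y]_\infty=\max_i|y_i|$. For $1\leq s\leq\infty$ and $0<b<k$,
\begin{equation}\label{eq:gy}
\|g_y\|_s\leq Ca^{1-1/s}[y]_s,\qquad \|\Delta^k_{u,j}g_y\|_s\leq Ca^{1-1/s}[y]_s(|u|/\sigma_j)^{b}.
\end{equation}
The second bound comes from $\|\Delta^k_{u,j}g\|_s\leq(2^k\|g\|_s)\wedge(|u|^k\|\partial_j^kg\|_s)$.

Define $U$ by $U^{-p}=aV$, and let $\xi=2na\sigma\int\phi$. By \eqref{eq:param},
\begin{equation}\label{eq:xi}
U^{1-p}=\epsilon_0\mm,\quad JU^{-p}\asymp M,\quad J\xi\asymp n,\quad J\xi^p\asymp\epsilon_0^pt,\quad \xi U\leq C\epsilon_0/t .
\end{equation}
In particular $U$ is large when $\epsilon_0$ is small.

\step3 \emph{Prior measures.} Let $s_*=\min(r_1,\ldots,r_d,p-1)$ and $\Delta=U^{1-p/s_*}$. We construct probability measures $\pi_0,\pi_1$ on $[-1,U]$ with the following properties.
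\begin{itemize}
\item[(P1)] $\pi_1\{U\}=U^{-p}$, and the rest of $\pi_1$ is carried by $\{|y|\leq p\Delta\}$.
\item[(P2)] $\pi_0[0,U]\geq\frac12$, $\int|y|^pd\pi_0\leq C$, and $|\int y^kd(\pi_1-\pi_0)|\leq C'\xi^{(p-k)/2}$ for $1\leq k\leq p-1$.
\item[(P3)] With $\pi_0^{\otimes J}$-probability at least $1-n^{-c}$ we have $f_y\in\cF_{\vartheta'}$ and $\|f_y\|_p=(1+o(1))\|F_a\|_p$.
\end{itemize}
Below $\mathsf D_x$ is the unit mass at $x$.

\smallskip
\emph{First construction: $p=2$, or $\theta\in\Theta_3$, or $\theta\in\Theta_2$ with $\me\geq\frac12$.} Take
$$
\pi_0=\mathsf D_0,\qquad \pi_1=U^{-p}\mathsf D_U+(1-U^{-p})\mathsf D_{-y_0},\qquad y_0=U^{1-p}/(1-U^{-p}).
$$
Then (P1) holds, and (P3) holds for every $\vartheta'$. Both measures have mean zero, which gives (P2) if $p=2$. In the other two cases $\mm^2\leq t/n$. Since $\xi^{p-1}\asymp\epsilon_0^pt/n$ by \eqref{eq:xi}, we get $U^{-2}\leq C'\xi$. Now (P2) follows from $|\int y^kd\pi_1|\leq CU^{k-p}$.

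\smallskip
\emph{Second construction: $p\geq3$ and $\theta\in\Theta_2\setminus\Theta_2^0$ with $\me<\frac12$.} Here $s_*>\rho_p$ and $U\geq n^c$. Let $U_1=U^{1-\epsilon}$, where $\epsilon>0$ is small and depends only on $p$ and $s_*$. Consider the signed measure
$$
\varrho=U^{-p}\mathsf D_U-\alpha_1\mathsf D_{U_1}-\alpha_2\mathsf D_{-1}.
$$
For even $p$ take $\alpha_1=U^{-1}U_1^{1-p}$ and $\alpha_2=0$. The moment of order $p-1$ of $\varrho$ vanishes, and those of order $k\leq p-2$ are $O(U^{k-p+p\epsilon})$. For odd $p$ take
$$
\alpha_1=\frac{U+1}{U^2(1+U_1)U_1^{p-2}},\qquad \alpha_2=\frac{U-U_1}{U^2(1+U_1)}.
$$
The moments of orders $p-1$ and $p-2$ vanish, and those of order $k\leq p-3$ are $O(U^{-2+\epsilon})$.

The condition $s_*>\rho_p$ reads $p-2<s_*$ in the even case and $(p-3)(p/s_*-1)<2$ in the odd case. So for small $\epsilon$ we have in both cases
$$
\int y^kd\varrho=o(\Delta^k),\qquad 0\leq k\leq p-1 .
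$$
Let $\varrho'$ be the signed measure on $\{0,\Delta,\ldots,(p-1)\Delta\}$ with the same moments of orders $0,\ldots,p-1$ as $\varrho$. Inverting a fixed Vandermonde matrix shows that its total variation is $o(1)$. With $\upsilon$ the uniform law on these $p$ points, put
$$
\pi_1=U^{-p}\mathsf D_U+(1-U^{-p})\upsilon,\qquad \pi_0=\pi_1-\varrho+\varrho' .
$$
These are probability measures with equal moments up to order $p-1$. Also $\int|y|^pd\pi_0\leq CU^{-\epsilon}$ for small $\epsilon$. Thus (P1) and (P2) hold.

By Markov's inequality there is $c_3>0$, depending only on $p$ and $\theta$, such that $[y]_p\leq n^{-c_3}$ with $\pi_0^{\otimes J}$-probability at least $1-n^{-c_3}$. On this event \eqref{eq:gy} gives $\|g_y\|_1=o(1)$ and $\|g_y\|_p=o(\|F_a\|_p)$. It also gives $\|\Delta^k_{u,j}g_y\|_p\leq C\eta^{1+c_3}(|u|/\sigma_j)^b$, since $\eta\geq1/n$.

On $\Theta_2$ we have $\sigma_j=\eta^{v_j/\kappa}$, with $v_j\geq0$ and $\sum_jv_j=1$. Choose $\beta'_j\in(0,\infty)$ such that
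$$
\frac1{\beta_j'}>\frac{v_j}{\kappa(1+c_3)}\quad\text{for all }j,\qquad \pp<\sum_j\frac1{\beta'_j}<\frac1\kappa .
$$
This is possible because $\pp<1/\kappa$. Let $\theta'=(\vec\beta',(p,\ldots,p),p)$. Its effective smoothness is $\beta'\in(\kappa,1/\pp)$, so $\theta'$ is regular and $\mz(\theta')>\mz(\theta)$. Since $\eta^{1+c_3}=o(\sigma_j^{\beta'_j})$, (P3) holds whatever the radii.

\step4 \emph{The alternative.} Draw $y$ from $\pi_1^{\otimes J}$. Since $M\to\infty$, with probability tending to one the number of coordinates equal to $U$ lies between $JU^{-p}/2$ and $2JU^{-p}$. Assume this. By (P1), $[y]_s\leq CU^{1-p/s}$ for $s\geq s_*$. Hence
$$
a^{1-1/s}[y]_s\leq C\epsilon_0\eta V^{1/s-1/p},\qquad s\geq s_* .
$$
The right side equals $C\epsilon_0\sigma_j^{\beta_j}$ for $s=r_j$, and is at most $C\epsilon_0$ for $s=q$.

Write $g_y=g'+g''$, where $g'$ collects the terms with $y_i=U$. Then $g'\geq0$, $\|g'\|_1\leq CU^{1-p}$, $\|g'\|_p\geq c\|F_a\|_p$ and $|g''|\leq p\Delta F_a$. Note that $\|F_a+g'\|_p^p\geq\|F_a\|_p^p+\|g'\|_p^p$, and that $U^{1-p}$ and $\Delta$ are small with $\epsilon_0$. So there is $c_0>0$ such that, for $\epsilon_0$ small,
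\begin{equation}\label{eq:alt}
\int(F_a+g_y)\geq\tfrac12,\qquad f_y\in\cF_\vartheta,\qquad \|f_y\|_p\geq(1+2c_0)\|F_a\|_p .
\end{equation}
The middle statement uses \eqref{eq:gy}.

\step5 \emph{Comparison of the mixtures.} Given $y$, observe independent Poisson processes with intensities $4n(F_a-\frac a2\sum_i\phi_i)$ and $2na(1+y_i)\phi_i$, $i\leq J$. Let $P_0,P_1$ be the joint laws of $y$ and these processes under the two priors. The likelihood ratio of the observations is $\prod_i\Pi_1(\zeta_i)/\Pi_0(\zeta_i)$. Here $\zeta_i$ is the number of points of the $i$-th process, and
$$
\Pi_\iota(k)=\frac1{k!}\int e^{-\xi(1+y)}[\xi(1+y)]^k\pi_\iota(dy),\qquad \iota=0,1.
$$
By \eqref{eq:xi}, $\xi(1+y)\leq1$. By (P1) and (P2), the $p$-th moment of $\xi(1+y)$ is at most $C\xi^p$ under both priors. Its moments of order $j<p$ under the two priors differ by at most $C'\xi^{(p+j)/2}$. Expanding the exponential, we obtain for $0\leq k\leq p$
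$$
|\Pi_1(k)-\Pi_0(k)|\leq C'\xi^{(p+k)/2},\qquad \Pi_0(k)\geq c\xi^k .
$$
Also $\sum_{k>p}\Pi_0(k)\leq C\xi^p$. Consequently
$$
\sum_{k\leq p}\frac{\Pi_1^2(k)}{\Pi_0(k)}\leq\sum_{k\leq p}\frac{(\Pi_1(k)-\Pi_0(k))^2}{\Pi_0(k)}+2-\sum_{k\leq p}\Pi_0(k)\leq1+C'\xi^p .
$$
Moreover $P_1(\max_i\zeta_i>p)\leq CJ\xi^{p+1}U\leq C\epsilon_0^{p+1}$ by \eqref{eq:xi}. Fix $\epsilon_0$ so that this is at most $\frac14$ and \eqref{eq:alt} holds. By the Cauchy--Schwarz inequality, every observable event $\mathcal E$, possibly randomized, satisfies
\begin{equation}\label{eq:change}
P_1(\mathcal E)\leq\tfrac14+e^{C't}\sqrt{P_0(\mathcal E)} .
\end{equation}

\step6 \emph{Conclusion.} It is enough to consider estimators with $\cR_n[\widetilde N_n,\cF_{\vartheta'}]\leq n^{-\alpha}$. Merge the processes and order the points at random. Given $y$ and their number, they are independent with density $f_y$. Let $\mathcal E$ be the event that there are at least $n$ points and that $\widetilde N_n$, computed from the first $n$, is at least $(1+c_0)\|F_a\|_p$. By (P3), Markov's inequality and $\eta\geq n^{-z}$,
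$$
P_0(\mathcal E)\leq n^{-c}+C'n^{-2(\alpha-z)} .
$$
For $\epsilon_1$ small, \eqref{eq:change} gives $P_1(\mathcal E)\leq\frac13$. Under $P_1$, with probability tending to one, \eqref{eq:alt} holds and there are at least $n$ points. So with $P_1$-probability at least $\frac12$, the density $f_y$ lies in $\cF_\vartheta$ and the estimator errs by at least $c_0\|F_a\|_p$. Therefore $\cR_n[\widetilde N_n,\cF_\vartheta]\geq c_0\|F_a\|_p/\sqrt2$, which is a positive constant times $\psi_n(\theta)$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:var}]
The covariance functions $\Sigma_\delta$ of $\hat\delta_i$ and $\Sigma_\lambda$ of $\hat\lambda_i$ are bounded in absolute value by $h\Gamma$, where
$$
\Gamma(x,x')=n\bE[w(x-Y_1)w(x'-Y_1)]+n^{-1}\lambda(x)\lambda(x').
$$
This function is symmetric, and $\|\Gamma(x,\cdot)\|_j\leq2\|w\|_j\lambda(x)$ for $j\geq1$ by Minkowski's inequality. Hence
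$$
\iint\Gamma^s\leq C\int\lambda^s,\qquad \iint(\lambda\otimes\lambda)\Gamma^{s-1}\leq\iint\lambda^2(x)\Gamma^{s-1}(x,x')\leq C\int\lambda^{s+1}.
$$
We use the elementary bound $|x|^{j-i}|y|^i\leq\epsilon|x|^j+\epsilon^{1-j}|y|^j$, $1\leq i\leq j$. For even $s$, apply it to the expansion of
$$
\Var S_s=\iint\big[(\delta\otimes\delta+\Sigma_\delta)^s-(\delta\otimes\delta)^s\big].
$$
The same computation applies to $Z$. For odd $s$,
\begin{align*}
\Var S_s={}&\iint(\lambda\otimes\lambda)\big[(\delta\otimes\delta+\Sigma_\delta)^{s-1}-(\delta\otimes\delta)^{s-1}\big]\\
&+\iint\Sigma_\lambda(\delta\otimes\delta+\Sigma_\delta)^{s-1}.
\end{align*}
Apply the elementary bound with $j=s-1$ in the first integral and $j=s$ in the second, and recall that $\|\delta\|_s^s\leq\mu_s$. The last assertion is trivial if $R<h$. Otherwise it is Chebyshev's inequality with $\epsilon=h/R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signal}]
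Let $\omega\leq1$ and $\bar R=h+R$. Then $\mu_p\leq RB^{p-1}\leq R$ and
$$
\|\lambda\|_\infty\leq\bar R^{(p-3/2)/(p-1)}\leq\bar R^{p/3-1/6},
$$
the second inequality being valid for every integer $p\geq2$. Lemma \ref{lem:var} with $\epsilon=1$ gives $\bE S_p^2\leq Ch^p\bar R^{4p/3-1/6}$.

Let $0<\eta\leq\frac14$. The event $h^p+Z<(\eta\bar R)^p$ is empty if $\eta\bar R\leq h$. Otherwise $R\geq\frac34\bar R$, the event implies $Z\leq R^p/2$, and its probability is at most $Ch/\bar R\leq C\eta^{5/6}(h/\bar R)^{1/6}$. So the group signals with probability at most
$$
C\eta^{5/6}(h/\bar R)^{1/6}+CA_1^{-2}\eta^{-4p/3}\bar R^{-1/6}.
$$
Choose $\eta$ small and then $A_1$ large.

For the second assertion we may assume $\epsilon:=R^2B^{-3}\leq1$, so that $1\leq B\leq R$. We have $\mu_p\geq B^p$ and $\int\lambda^{p+1}\leq CR^{p+1}$. Lemma \ref{lem:var} gives
$$
\mu_p^{-2}\Var S_p\leq Ch^p\epsilon\big[1+(B/R)^p+1_{\{p\ \mathrm{odd}\}}(B/R)^{p-3}\big]\leq Ch^p\epsilon .
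$$
If the group does not signal, then $S_p<\mu_p/2$ or $B^3\leq Ch^3(h^p+Z)^{2/p}$. By the inequalities of Chebyshev and Markov, these events have probabilities at most $Ch^p\epsilon$ and $Ch^5\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:self}]
Let $\chi_1,\ldots,\chi_p$ be the factors in the integral defining $S_p$, so that $|\chi_k|\leq\hat\lambda_k$. Put $M_0=\mu_p$ and, for $1\leq k\leq p$,
\begin{gather*}
M_k=\int\chi_1\cdots\chi_k\,\delta^{p-k},\qquad Z_k=\int\hat\lambda_1\cdots\hat\lambda_k|\delta|^{p-k},\\
Z_k'=\int\hat\lambda_1\cdots\hat\lambda_{k-1}\lambda|\delta|^{p-k}.
\end{gather*}
Condition on the first $k-1$ batches. Then $Z_k$ is a sum of independent variables with total mean $Z_k'$ and values in $[0,a_k]$, where
$$
a_k=h\|w\|_1\|\delta\|_\infty^{p-k}\prod_{i<k}\|\hat\lambda_i\|_\infty\leq Cu_*/\ln(n).
$$
The variable $M_k$ has conditional mean $M_{k-1}$, and its summands are bounded in absolute value by those of $Z_k$. Both conditional variances are at most $a_kZ_k'$. By Bernstein's inequality, with probability at least $1-Cn^{-4}$,
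$$
|M_k-M_{k-1}|+|Z_k-Z_k'|\leq C\big(\sqrt{u_*Z_k'}+u_*\big),\qquad 1\leq k\leq p .
$$
On this event $Z_k'\leq2Z_k+Cu_*$. Also $Z_{k-1}\leq Z_k'$ and $Z_p=Z$. Downward induction gives $Z_k'\leq C(Z+u_*)$ for all $k$. It remains to sum the increments $M_k-M_{k-1}$, since $M_p=S_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:median}]
The median of $t_n$ independent copies of a random variable is within $2\sqrt e$ standard deviations of its mean, except with probability $2^{t_n}(4e)^{-t_n/2}\leq n^{-4}$. Interpolation between $\bL_1$ and $\bL_p$ gives $\int\lambda^j\leq Cn^{(p-j)/(p-1)}(1+R)^p$ for $1\leq j\leq p$. Use Lemma \ref{lem:var} with a small fixed $\epsilon$, and note that $S_1$ is constant. With the stated probability,
$$
|\widetilde S_s-\mu_s|\leq\tfrac12\mu_s+Ch^{p/2}n^{\frac{p-s}{2p-2}}(1+R)^{p/2},\qquad |\widetilde Z-R^p|\leq\tfrac12R^p+Ch^p .
$$
By the second inequality, $(1+R)^p$ and $1+\widetilde Z$ are within a factor $Ch^p$ of each other. Since $h\asymp\ln(n)$, both assertions follow.
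\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:omega}]
Let $\widetilde K$ have Fourier transform $\prod_j\varphi(2^{-\ell_j-1}\xi_j)$. Then $|\widetilde K(x)|\leq C2^{|\ell|}w(2^\ell x)$, so $\|\widetilde K*f\|_p\leq C\nu_\ell R$. For $k\leq\ell$ we have $f_k=K_k*\widetilde K*f$. This gives the first assertion.

The function $\chi(x)=\prod_j8x_j^{-2}\sin^2(x_j/2)$ is nonnegative, integrable and at least $1$ on $[-1,1]^d$. Its Fourier transform is supported in $[-1,1]^d$. Put $g=\sum_{k\leq\ell}f_k$. The Fourier transforms of $f$ and $g$ agree on $\prod_j[-2^{\ell_j},2^{\ell_j}]$. Hence, for $y\in I$,
$$
x_I\leq n\int\chi(2^\ell x-y)f(x)dx=n\int\chi(2^\ell x-y)g(x)dx\leq Cn2^{-|\ell|}\|g\|_\infty .
$$
By \eqref{eq:cells}, the first inequality in \eqref{eq:sup} and the first assertion,
$$
\|\lambda\|_\infty^{p-1}\leq C(n2^{-|\ell|})^{p-1}n\Lambda_\ell^2(\nu_\ell R)^{p-2}=C\nu_\ell^{-2}\Lambda_\ell^2R^{p-2}.
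$$
Insert this into the definition of $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
If $\ell_j=0$, then $\|f_\ell\|_{r_j}\leq C\|f\|_{r_j}$. If $\ell_j\geq1$, put $u=2^{-\ell_j}$. On the support of $\varphi_{\ell_j}$ we have $\frac12\leq|u\xi_j|\leq2$, so we may divide $\varphi_{\ell_j}$ by $(e^{iu\xi_j}-1)^{k_j}$. Thus $f_\ell$ is the convolution of $\Delta_{u,j}^{k_j}f$ with a kernel of bounded $\bL_1$-norm. This proves $\|f_\ell\|_{r_j}\leq C2^{-\beta_j\ell_j}$.

Let $g$ be $f_\ell$ or $f_\ell/(1+G)$. Put $b=\|g\|_p$, which we may assume positive, and $m=|\ell|$. The function $x\mapsto\ln\|g\|_{1/x}$ is convex on $[0,1]$. A supporting line at $x=1/p$ yields $V>0$ such that
$$
\|g\|_s\geq bV^{1/s-1/p},\qquad 1\leq s\leq\infty .
$$
In particular
\begin{equation}\label{eq:dir}
bV^{1/r_j-1/p}\leq C2^{-\beta_j\ell_j},\qquad j=1,\ldots,d.
\end{equation}
Raising these inequalities to the powers $\beta/\beta_j$ and multiplying, we get
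\begin{equation}\label{eq:mean}
bV^{1/r-1/p}\leq C2^{-\beta m}.
\end{equation}
We pair \eqref{eq:mean} with a second constraint. For $g=f_\ell$ it is
$$
bV^{1-1/p}\leq C\ \text{ on }\Theta_1,\qquad bV^{1/q-1/p}\leq C\ \text{ on }\Theta_2,\qquad V^{-1}\leq C2^{m}\ \text{ on }\Theta_3.
$$
These come from $\|g\|_1\leq C$, $\|g\|_q\leq C$ and $\|g\|_\infty\leq C2^{m/p}b$, respectively. For $g=f_\ell/(1+G)$ and $r<p$ it is
$$
bV^{1/(p+1)-1/p}\leq n^{-1}2^{mp/(p+1)},
$$
which comes from \eqref{eq:scale} and $\|\delta\|_{p+1}\leq G$.

Let $(b_0,V_0)$ turn \eqref{eq:mean} and the second constraint into equalities with $C=1$. In the first three cases $b_0=2^{-\kappa m}$ and $V_0=2^{\varsigma m}$. In the fourth, $b_0=\nu_\ell^{1-a}2^{-a\kappa m}$. Write $b=2^{-x}b_0$ and $V=2^yV_0$. Then \eqref{eq:mean} reads
$$
(1/r-1/p)y\leq x+C.
$$
If $r=p$, this gives $x\geq-C$. If $r\neq p$, the second constraint takes one of two forms. Either it reads $c'y\leq x+C$, where $c'\neq0$ has the sign opposite to that of $1/r-1/p$, or it reads $y\geq-C$, and then $r<p$. In both cases $x\geq-C$ and $|y|\leq C(1+x_+)$. In particular $b\leq Cb_0$ always.

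Define $\ell^0\in\bR^d$ by $2^{-\beta_j\ell^0_j}=b_0V_0^{1/r_j-1/p}$. Then $\sum_j\ell_j^0=m$, and $\ell^0=mv$ in the first three cases. If $r\neq p$, or if all $r_j$ equal $p$, then \eqref{eq:dir} gives $\ell_j-\ell_j^0\leq C(1+x_+)$ for every $j$. These differences sum to zero, so $\|\ell-\ell^0\|\leq C(1+x_+)$. Together with $x\geq-C$ this yields $b\leq Cb_02^{-c\|\ell-\ell^0\|}$. This is \eqref{eq:decay} in the first three cases, and \eqref{eq:decay2} with $\ell^1(m)=\ell^0$ in the fourth.
\end{proof}

\end{document}
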